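\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\hcd}{Hamiltonian cycle decomposition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Sharp Evans-type Theorem for\\ Hamiltonian Cycle Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Javadi and Miralaei in 2024 proved Wu's conjecture that any $n$ edges of $K_{2n+1}$ lie in $n$ different cycles of some \hcd. They conjectured that the $n$ edges may even be assigned to the cycles arbitrarily, provided that each cycle receives a linear forest. In this paper, we prove their conjecture and find the exact number of edges that can be assigned in this way. For every $n\ge2$, every such assignment of at most $2n-2$ edges extends to a \hcd\ of $K_{2n+1}$, and the bound $2n-2$ cannot be increased for any $n\ge 2$.
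\end{abstract}

\section{Introduction}
A \emph{decomposition} of a graph is a partition $(C_1,\ldots,C_n)$ of its edge set, where empty classes are allowed. We regard the edges of $C_i$ as having color $i$, and call a subgraph \emph{rainbow} if its edges have distinct colors. In a \emph{\hcd}, each class is a Hamiltonian cycle. A \emph{linear forest} is a graph whose components are paths.

By Walecki's classical construction, $K_{2n+1}$ has a \hcd\ for every $n$. It is natural to ask how much of such a decomposition can be chosen in advance. Hilton \cite{hilton} answered this question when the prescribed edges form a complete subgraph. For arbitrary subgraphs, Wu conjectured the following statement in 1999 (see \cite{jm}). Liu and Chen \cite{liu-chen} verified it for linear forests, for subgraphs on at most $n+1$ vertices, and for $n\le5$. The general case is due to Javadi and Miralaei.

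\begin{theorem}{\rm\cite{jm}}\label{thm:jm}
Every subgraph of $K_{2n+1}$ with $n$ edges is rainbow in some \hcd\ of $K_{2n+1}$.
\end{theorem}

This resembles the conjecture of Evans \cite{evans}, proved by Smetaniuk \cite{smetaniuk}, that a partial Latin square of order $n$ with at most $n-1$ filled cells can be completed. Andersen and Hilton \cite{andersen} obtained the corresponding results for proper edge colorings of complete graphs. In those theorems colors may be repeated and the bounds are exact, whereas Theorem~\ref{thm:jm} uses each color only once.

A \emph{precoloring} of $K_{2n+1}$ is a subgraph $H$ together with a decomposition $(F_1,\ldots,F_n)$ of $H$ into linear forests. It is \emph{extendable} if $K_{2n+1}$ has a \hcd\ $(C_1,\ldots,C_n)$ with $F_i\subseteq C_i$ for all $i$. Javadi and Miralaei proposed the following strengthening of Theorem~\ref{thm:jm}.

\begin{conj}{\rm\cite{jm}}\label{conj:jm}
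Every precoloring of $K_{2n+1}$ with $n$ edges is extendable.
\end{conj}

Aurichi, Monteiro and Rodrigues \cite{aurichi} recently proved an analogue for the countably infinite complete graph. To our knowledge, the conjecture itself has remained open. An example in \cite{jm} shows that $n+1$ edges are too many when $n=2$. We prove Conjecture~\ref{conj:jm} and show that, in general, the correct bound is almost twice the conjectured one.

\begin{theorem}\label{thm:main}
Let $n\ge2$. Every precoloring of $K_{2n+1}$ with at most $2n-2$ edges is extendable, and some precoloring with $2n-1$ edges is not.
\end{theorem}

For the second assertion, we generalize the example of \cite{jm}. Let $F_1$ be a path on $2n-1$ vertices and let $F_2$ consist of the edge joining the other two vertices. Every Hamiltonian cycle containing $F_1$ also contains $F_2$, so this precoloring is not extendable. The first assertion implies Conjecture~\ref{conj:jm} and Theorem~\ref{thm:jm}, because $n\le 2n-2$ for $n\ge2$ and the case $n=1$ is trivial.

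To prove the first assertion, we take a minimal counterexample, remove two vertices and one color, and extend a smaller precoloring. We then restore the vertices and the color by exchanging colors along chains. This plan is modeled on Smetaniuk's proof \cite{smetaniuk}. The device of pairing the two ends of a path to keep a color class connected is Hilton's \cite{hilton}, and similar switchings are used for cycle packings (see e.g.\ \cite{bhp}). The main point here is that each step offers many disjoint chains, so that one of them avoids the prescribed edges. Section~\ref{sec:switch} develops this tool. Sections~\ref{sec:isolated} and~\ref{sec:leaves} apply it to precolorings with and without isolated vertices. The only outside result that we use is Walecki's.

\subsection{Notations and Terminologies}
We write $[n]=\{1,\ldots,n\}$ and $V=V(K_{2n+1})$, and $K_U$ is the complete graph on $U\subseteq V$. Subgraphs are identified with their edge sets and are regarded as spanning. In particular, a vertex meeting no edge of a linear forest is a \emph{trivial} path of it, and serves as both ends of that path.

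Given a precoloring $H$ with classes $F_1,\ldots,F_n$, we write $d(v)=\deg_H(v)$. Unless stated otherwise, the words \emph{degree}, \emph{isolated}, \emph{leaf} and \emph{component} refer to $H$. A color $i$ is \emph{unused} if $|F_i|=0$ and \emph{single} if $|F_i|=1$. The \emph{weight} of a vertex is $\omega(v)=2-d(v)$, and $\omega(X)=\sum_{v\in X}\omega(v)$.

\section{Adding Two Vertices and One Color}\label{sec:switch}
Fix distinct vertices $x,y\in V$ and a color $\gamma\in[n]$, and let $U=V\setminus\{x,y\}$. The colors other than $\gamma$ are called \emph{old}. In this section, we give a condition under which a decomposition of $K_U$ can be turned into a \hcd\ of $K_{2n+1}$ that extends a given precoloring.

For $D\subseteq U$, let $G_D$ be the multigraph obtained from $K_{2n+1}$ by replacing each edge $zy$, $z\in D$, with a new copy of $xy$. Thus $G_D$ has $|D|+1$ copies of $xy$. A \emph{$D$-decomposition} is a decomposition $(C_1,\ldots,C_n)$ of $G_D$ such that
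\begin{itemize}
\item[(D1)] each old class is either a Hamiltonian cycle of $G_D$, or a Hamiltonian cycle of $K_U$ together with two copies of $xy$;
\item[(D2)] $C_\gamma$ contains no copy of $xy$, and $C_\gamma-x$ is acyclic.
\end{itemize}
By (D1), each vertex of $D$ meets exactly one edge of $C_\gamma$, and each vertex outside $D\cup\{x\}$ meets exactly two. Hence $C_\gamma-x$ is a linear forest. If $D=\emptyset$, then $C_\gamma$ is $2$-regular and all its cycles pass through $x$. So an $\emptyset$-decomposition is a \hcd\ of $K_{2n+1}$.

\begin{lemma}\label{lem:switch}
Consider a $D$-decomposition, a vertex $z\in D$ and a set $B\subseteq U\setminus\{z\}$ with $|B|\le|D|$. One can obtain a $(D\setminus\{z\})$-decomposition by replacing a copy of $xy$ with $zy$ and exchanging the colors of $xw$ and $zw$ for some vertices $w\in U\setminus(B\cup\{z\})$.
\end{lemma}

\begin{proof}
Let $W=U\setminus\{z\}$. For each edge $g\ne xz$ at $x$ with an old color $i$, we define a vertex $\pi(g)$. If $C_i$ is a Hamiltonian cycle of $G_D$, leave $x$ along $g$, follow $C_i$, and let $\pi(g)$ be the vertex visited just before $z$. Otherwise, let $\pi$ map the two copies of $xy$ in $C_i$ bijectively to the two neighbors of $z$ in $C_i$. Since $zy$ is not an edge of $G_D$, we have $\pi(g)\in W$. The edges $g$ and $z\pi(g)$ have the same color, and $\pi$ is injective.

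If $w\in W$ and $xw$ has an old color, call $\pi(xw)$ the \emph{successor} of $w$. Start at a vertex of $W$ which is not a successor and take successors for as long as possible. By injectivity no vertex is repeated, so we stop at a vertex $w$ with $xw\in C_\gamma$. We call the resulting sequence a \emph{chain}. Chains with different starting vertices are disjoint. In particular, the $|D|+1$ copies $g$ of $xy$ give disjoint chains $W_g$, starting at the vertices $\pi(g)$.

Fix a copy $g$, and let $W_g$ end at $w_g$. Replace $g$ with $zy$, keeping its color, and exchange the colors of $xw$ and $zw$ for all $w\in W_g$. On the old classes, this operation consists of moves of the following form: an edge $g'$ is moved from $x$ to $z$, and $z\pi(g')$ is moved from $z$ to $x$. In a Hamiltonian cycle, such a move interchanges the ends of one of its two paths between $x$ and $z$, so the cycle stays Hamiltonian. A class with two copies of $xy$ is affected only if it contains $g$, and then it becomes a Hamiltonian cycle. Thus (D1) is preserved. The class $C_\gamma$ loses $xw_g$ and gains $zw_g$. So (D2) is also preserved, unless $z$ and $w_g$ are the two ends of a path $L$ of $C_\gamma-x$.

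This exception occurs for at most one copy $g$. If it occurs, let $w_0$ be the neighbor of $z$ on $L$. As $zw_0\in C_\gamma$, the vertex $w_0$ is not in the image of $\pi$. It therefore starts a further chain $W_0$, disjoint from all the chains above. The last vertex $w'$ of $W_0$ is an end of a path of $C_\gamma-x$ and differs from $z$ and $w_g$, so it is not on $L$. For this $g$, we exchange colors on $W_g\cup W_0$ instead. Condition (D1) is preserved as before. The neighbors of $z$ in color $\gamma$ are now $w_g$ and $w'$, which lie on different paths of $C_\gamma-x-z$. So (D2) holds too.

We have found $|D|+1$ valid operations, acting on pairwise disjoint subsets of $W$. One of these subsets avoids $B$.
\end{proof}

We next describe the decompositions of $K_U$ from which this process will start. A \emph{frame} is a decomposition $(Q_1,\ldots,Q_n)$ of $K_U$ such that
\begin{itemize}
\item each old class is a Hamiltonian cycle of $K_U$ or a linear forest with at most two paths;
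\item the class $P=Q_\gamma$ is a linear forest with at most $2n-3$ edges.
\end{itemize}
The paths of the old classes that are linear forests are called \emph{old paths}. An \emph{orientation} of a frame declares one end of each old path to be \emph{first} and the other to be \emph{last}, so that no vertex is declared first twice or last twice. We denote the set of first vertices by $A$, and put $T=U\setminus A$. An old class with $p\in\{0,1,2\}$ old paths has $2n-1-p$ edges. Counting the edges of $K_U$ therefore gives
\begin{equation}\label{eq:AT}
|A|=|P|\qquad\text{and}\qquad |T|=2n-1-|P|\ge2 .
\end{equation}
An orientation is \emph{balanced} if the paths of $P$ can be directed so that $T$ is the set of their initial vertices, and the vertices which are not last are their terminal vertices. Reversing all old paths then gives another balanced orientation.

\begin{lemma}\label{lem:balanced}
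Every frame has a balanced orientation.
\end{lemma}

\begin{proof}
Form a multigraph on $U$ by joining the two ends of every old path and of every path of $P$, where a trivial path gives a loop. Each vertex $u$ has degree $\sum_i(2-\deg_{Q_i}(u))=2$ in this multigraph. Direct each of its cycles cyclically, and direct the paths accordingly.
\end{proof}

Let $H$ be a precoloring with $xy\notin H$. An oriented frame \emph{fits} $H$ if the following hold for every color $i$.
\begin{itemize}
\item Every edge of $F_i$ inside $U$ belongs to $Q_i$.
\item If $xu\in F_i$, then $i$ is old and $u$ is the last vertex of a path of $Q_i$.
\item If $yu\in F_i$, then either $i$ is old and $u$ is the first vertex of a path of $Q_i$, or $i=\gamma$ and $u\in T$.
\end{itemize}
For $z\in U$, put
\[
B(z)=\bigl(N_H(z)\cup N_H(x)\bigr)\cap\bigl(U\setminus\{z\}\bigr).
\]

\begin{theorem}\label{thm:frame}
Suppose that an oriented frame fits $H$. Let $t_1,t_2\in T$ lie on different paths of $P$, and suppose that $F_\gamma$ has no edge at $y$ other than possibly $yt_1$ and $yt_2$. If $T\setminus\{t_1,t_2\}$ can be ordered as $z_1,\ldots,z_m$ so that $|B(z_j)|\le j$ for all $j$, then $H$ is extendable.
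\end{theorem}

\begin{proof}
Let $D=T\setminus\{t_1,t_2\}$. Join the first vertex of every old path to $y$ and its last vertex to $x$, using the color of the path. To an old class with $p$ old paths, add $2-p$ copies of $xy$. By \eqref{eq:AT}, this uses $2(n-1)-|P|=|D|+1$ copies. Give color $\gamma$ to the remaining edges of $G_D$. Then $C_\gamma-x=P\cup\{yt_1,yt_2\}$ is acyclic, so we have a $D$-decomposition with $F_i\subseteq C_i$ for all $i$.

Apply Lemma~\ref{lem:switch} to $z_m,z_{m-1},\ldots,z_1$ in turn, taking $B=B(z_j)$ for $z_j$. This is allowed, since $|D|=j$ at that step. No edge of $H$ changes color, and we end with an $\emptyset$-decomposition.
\end{proof}

\section{Extending Precolorings with Isolated Vertices}\label{sec:isolated}
From now on, $H$ is a \emph{minimal counterexample}: a non-extendable precoloring of $K_{2n+1}$ with at most $2n-2$ edges, where $n\ge2$ is as small as possible and, subject to this, $H$ has as many edges as possible. Then $H$ has exactly $2n-2$ edges, since otherwise we could add a new edge to a class with at most one edge. Consequently,
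\begin{equation}\label{eq:count}
\omega(V)=6\qquad\text{and}\qquad\sum_{i\in[n]}(2-|F_i|)=2 .
\end{equation}
As $H$ has three more vertices than edges, at least three of its components are trees. Also, if no color is unused, then at least two colors are single.

\begin{lemma}\label{lem:mono}
Every class $F_i$ misses at least two edges of $H$. In particular, $n\ge3$.
\end{lemma}

\begin{proof}
If $H=F_i$, join the paths of $F_i$ into a Hamiltonian cycle. If $H$ has exactly one edge $e$ outside $F_i$, then $F_i$ has four paths. Join them into a Hamiltonian cycle in such an order that the paths containing the ends of $e$, if distinct, are not consecutive. This cycle avoids $e$. By Walecki's theorem and symmetry, every Hamiltonian cycle belongs to a \hcd. After naming the cycles suitably, we see that $H$ is extendable in both cases, a contradiction.
\end{proof}

Given $x,y$ and $\gamma$, let $H'$ be a precoloring of $K_U$ with $2n-4$ edges and only old colors. By minimality, $H'$ extends to a \hcd\ $(Q_i)_{i\ne\gamma}$ of $K_U$, which is a frame with $P=\emptyset$. To \emph{start from $H'$} means to take such a frame. We modify it by two operations.

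To \emph{cut} an edge means to recolor it with $\gamma$. For the second operation, suppose that an old class $Q_\alpha$ is a Hamiltonian cycle of $K_U$, that $F\subseteq Q_\alpha$, and that $uv\notin Q_\alpha$, where $u$ meets no edge of $F$ and $v$ meets at most one. Direct the cycle so that $v^-v\notin F$, where $v^-$ denotes the predecessor of $v$. To \emph{insert $uv$, keeping $F$}, means to recolor $uv$ with $\alpha$ and to cut the two disjoint edges $u^-u$ and $v^-v$. Then $Q_\alpha$ becomes a Hamiltonian path with ends $u^-$ and $v^-$ that contains $F\cup\{uv\}$.

We may also insert $uv$ when $Q_\alpha$ is a Hamiltonian path. If $uv$ joins its ends, we just recolor $uv$. Otherwise, we close the path by an imaginary edge, proceed as above, and discard the imaginary edge. The resulting class has at most two paths.

\begin{lemma}\label{lem:obstruction}
Suppose that $x$ is isolated, that $y$ meets no edge of $F_\gamma$, and that a frame with a balanced orientation fits $H$. Then, for some integer $h\ge0$, the set $T$ has at most $h$ vertices of degree at most $h+1$, and at least three vertices of degree at least $h+2$.
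\end{lemma}

\begin{proof}
List $T$ in order of nondecreasing degree as $z_1,\ldots,z_m,t_1,t_2$. These vertices lie on distinct paths of $P$, and $|B(z)|\le d(z)$ for all $z\in U$. By Theorem~\ref{thm:frame}, we have $d(z_j)\ge j+1$ for some $j\in[m]$. Take $h=j-1$.
\end{proof}

\begin{theorem}\label{thm:two}
A minimal counterexample has at most one isolated vertex.
\end{theorem}

\begin{proof}
Suppose that $x$ and $y$ are isolated, so that $\omega(U)=2$. For any choice of $\gamma$ and any frame with $F_i\subseteq Q_i$ for all $i$, put
\[
\nu=\sum_{u\in U}\max\{d(u)-2,0\},\qquad
\Phi=\sum_{u\in U}\max\{\deg_P(u)-d(u),0\}.
\]
First, we claim that
\begin{equation}\label{eq:phi}
\nu\le3(\Phi-2),
\end{equation}
and that if $\Phi=2$, then $\deg_P(u)=2$ for every $u\in U$ with $d(u)\le1$.

Take a balanced orientation and its reverse, with corresponding sets $T$ and $T'$. Both fit $H$. Let $h$ be the larger of the two integers given by Lemma~\ref{lem:obstruction}. Then $\nu\ge3h$, and each of $T,T'$ has at most $h$ vertices of degree at most one. A vertex $u\in U$ belongs to exactly $2-\deg_P(u)$ of these two sets. Hence
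\[
2+\nu=\sum_{u\in U,\ d(u)\le1}\bigl(2-d(u)\bigr)\le 2h+\Phi\le\frac{2\nu}3+\Phi ,
\]
which is \eqref{eq:phi}. If $\Phi=2$, then $\nu=h=0$, so no vertex of degree at most one lies in $T\cup T'$. This proves the claim.

It remains to construct a frame that violates the claim. We consider two cases.

\paragraph*{Case 1. At least two colors are single.}
Choose $\gamma$ and $\alpha$ with $F_\gamma=\{e\}$ and $F_\alpha=\{uv\}$, and start from $H-\{e,uv\}$. If $uv\in Q_\alpha$, then cutting $e$ gives a frame with $\Phi=0$, contrary to \eqref{eq:phi}.

Otherwise, we may insert $uv$ using either direction of $Q_\alpha$. The two directions give different pairs $\{u^-,v^-\}$, because $Q_\alpha$ is not a $4$-cycle. Insert $uv$ so that $e\ne u^-v^-$, and then cut $e$ if it has not been cut. Two disjoint edges and any further edge form a linear forest, so we obtain a frame. Only $u^-$ and $v^-$ can contribute to $\Phi$, and each contributes at most one. By \eqref{eq:phi}, both do contribute and $\Phi=2$. Thus both have degree at most one in $H$, and by the claim both have degree two in $P$. This forces $e=u^-v^-$, a contradiction.

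\paragraph*{Case 2. At most one color is single.}
By Lemma~\ref{lem:mono}, at least two classes have two or more edges. Let $F_\alpha$ be a smallest such class and let $f=|F_\alpha|$, so that $f\le n-1$. If $n_0$ colors are unused, then \eqref{eq:count} gives $2n_0+1\ge2+2(f-2)$. Hence $n_0\ge f-1$.

Call two edges of $F_\alpha$ a \emph{loose pair} if they are adjacent and do not lie in a common triangle of $H$, or if they are disjoint and at most two edges of $H$ join them.

First suppose that $f\le3$ or that there is a loose pair. Choose distinct $e_1,e_2\in F_\alpha$, forming a loose pair if $f\ge4$, and let $\gamma=\alpha$. Delete $e_1$ and $e_2$ from $H$, give the other $f-2$ edges of $F_\alpha$ distinct unused colors, and start from this precoloring. If no cycle contains three edges of $F_\alpha$, then cutting all of $F_\alpha$ gives a frame with $\Phi=0$. Otherwise, one cycle $Q_\beta$ contains $e_1$, $e_2$ and exactly one more edge of $F_\alpha$. Here $\beta$ is unused in $H$, and every other cycle contains at most one edge of $F_\alpha$.
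\begin{itemize}
\item If $f=3$, recolor this entire cycle with $\alpha$ and take $\gamma=\beta$ instead. We get a frame with $P=\emptyset$.
\item If $f\ge4$, cut all of $F_\alpha$, so that $Q_\beta$ falls into three paths. Some edge $g\notin H$ joins ends of two different paths. Indeed, if $e_1,e_2$ are adjacent, take the edge completing their triangle. If they are disjoint, then three of the four edges joining them run between different paths, and at most two of these are in $H$. The edge $g$ has an old color other than $\beta$. Recoloring it with $\beta$ gives a frame with $P=F_\alpha$.
\end{itemize}
In each situation $\Phi=0$, contrary to \eqref{eq:phi}.

Now suppose that $f\ge4$ and there is no loose pair. If $F_\alpha$ has three disjoint edges, their six ends span at least $3+9=12$ edges of $H$. Otherwise, $F_\alpha$ consists of two paths of length two or one path of length four. In the former case its six vertices span at least $6+5=11$ edges of $H$, and in the latter its five vertices span at least $7+2=9$. A set of $k$ vertices spanning $\ell$ edges gives $\nu\ge2\ell-2k$. So $\nu\ge8$ in every case.

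Let $\gamma$ be an unused color. Let $e_2$ be an end edge of a path of $F_\alpha$, and $e_1$ an end edge of a path of $F_\alpha-e_2$. Start from $H-\{e_1,e_2\}$. Insert $e_1$, keeping $F_\alpha-\{e_1,e_2\}$, and then insert $e_2$, keeping $F_\alpha-e_2$. Skip an insertion if the edge already has color $\alpha$. Every other old class loses at most two edges, and $P$ consists of at most four edges of the original cycle $Q_\alpha$. As $n\ge5$, this is a frame. Inserting an edge $uv\in H$ raises $\deg_P$ by at most one at each of $u,v,u^-,v^-$, and the increases at $u$ and $v$ are offset by the edge $uv$ of $H$. Hence $\Phi\le4$, and \eqref{eq:phi} gives $\nu\le6$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:one}
A minimal counterexample has no isolated vertex.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:two}, we may suppose that $x$ is the only isolated vertex. Then $H$ has at least two nontrivial tree components. Choose a leaf $y$, with neighbor $a$, so that $a$ is not a leaf if this is possible. Let $\beta$ be the color of $ay$.

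If no color is unused, choose a single color $\gamma\ne\beta$, with $F_\gamma=\{e\}$. Start from $H-x-y-e$ and cut $e$. Otherwise, let $\gamma$ be unused, and choose a leaf $u$ outside the component of $y$. Let $v$ be its neighbor and $\alpha$ the color of $uv$. Start from $H-x-y-uv$ and, if $uv\notin Q_\alpha$, insert $uv$, keeping the other edges of $F_\alpha$ inside $U$. Here we take one precaution. If $a,u,v$ are all leaves, then they are isolated in the smaller precoloring and may be permuted in its extension. So if $Q_\alpha$ has an edge between two of them, we arrange that $uv\in Q_\alpha$.

Every old class is now a Hamiltonian cycle or a Hamiltonian path of $K_U$. If $a$ has degree two in $Q_\beta$, cut an edge $ar\in Q_\beta\setminus F_\beta$. Such an edge exists, since $ay\in F_\beta$. We obtain a frame with $|P|\le3$ in which $a$ is an end of a path of $Q_\beta$. Take a balanced orientation in which $a$ is the first vertex of that path. It fits $H$.

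We have $\omega(U)=3$, and each vertex of $U$ has weight at most one. With $h$ as in Lemma~\ref{lem:obstruction}, it follows from \eqref{eq:AT} that
\[
0\le 3-|P|\le\omega(T)\le h-3h .
\]
So $h=0$, the set $T$ contains no leaf, and $A$ consists of three leaves. As $|P|=3$, the edge $uv$ was inserted. As $a\in A$ is a leaf, the choice of $y$ shows that $v$ is a leaf too. Hence $A=\{a,u,v\}$. By our precaution, the original cycle $Q_\alpha$ had no edge inside $A$. Thus $u^-,v^-\notin A$, and also $r\notin A$ if $\beta=\alpha$. So some path of $Q_\alpha$ has no end in $A$, although its first vertex belongs to $A$. This is a contradiction.
\end{proof}

\section{Extending Precolorings without Isolated Vertices}\label{sec:leaves}
In this section, we rule out the remaining possibility by taking $x$ and $y$ to be leaves.

\begin{theorem}\label{thm:none}
A minimal counterexample has an isolated vertex.
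\end{theorem}

Suppose throughout that $H$ has no isolated vertex. To apply Theorem~\ref{thm:frame}, we need a vertex $x^*$ with $|B(x^*)|\le1$. In any tree component, let $x$ be an end of a longest path and let $b$ be its neighbor. If $d(b)\le2$, put $x^*=b$. If $d(b)\ge3$, then $b$ is adjacent to another leaf, which we call $x^*$. If $d(b)=3$ and the edges $bx,bx^*$ have different colors, interchange $x$ and $x^*$ if necessary so that the color of $bx$ occurs only once at $b$. We call a leaf $x$ obtained in this way \emph{special}.

In what follows, $x$ is special, $y$ is a leaf in another component, and $a$ is the neighbor of $y$. The colors of $bx$ and $ay$ are denoted by $\alpha$ and $\beta$, and we always have $\gamma\ne\alpha$. We need two lemmas.

\begin{lemma}\label{lem:good}
No oriented frame fitting $H$ has all of the following properties.
\begin{itemize}
\item[\rm(i)] $b,x^*\in T$.
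\item[\rm(ii)] $A\cup\{a\}$ contains at most three leaves, and at most two if $d(b)=1$.
\item[\rm(iii)] Every nontrivial path of $P$ with both ends in $T$ has $b$ as an end.
\item[\rm(iv)] $|P|\le2n-4$, and $|P|\le2n-5$ if $d(b)\ge3$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that there is such a frame, and let $R=T\setminus\{a,x^*\}$. For $z\in R\setminus\{b\}$, put $d'(z)=d(z)$. We have $b\in R$ exactly when $d(b)\ge3$, and then we put $d'(b)=d(b)-2$. Thus $d'(z)\ge1$ and $|B(z)|\le d'(z)+1$ for all $z\in R$. Also, $|B(x^*)|\le1$.

Let $\omega'(z)=2-d'(z)$. Since $\omega(U)=4$, property (ii) gives
\[
\omega'(R)\ge
\begin{cases}
4-1-2=1 & d(b)=1,\\
4-0-3=1 & d(b)=2,\\
4-1-3+2=2 & d(b)\ge3.
\end{cases}
\]
If $\beta=\gamma$, then $a\in T$ and we let $t_1=a$. Otherwise $a\notin T$, and we let $t_1\in R$ maximize $d'$. If $d(b)\le2$, let $t_2\in R\setminus\{t_1\}$ maximize $d'$. These choices are possible because $|T|\ge3$ by (iv), and $t_1,t_2$ lie on different paths of $P$ by (iii). (A vertex of degree two in $P$ is both first and last, so every vertex of $T$ is an end of its path.) If $d(b)\ge3$, then $|T|\ge4$, and we let $t_2$ be any vertex of $R$ not on the path of $P$ containing $t_1$.

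Let $R'=R\setminus\{t_1,t_2\}$. Deleting a vertex of maximum $d'$ from a set does not lower its total $\omega'$, unless $d'=1$ on the whole set. Deleting an arbitrary vertex lowers it by at most one. Therefore, either $\omega'(R')\ge1$ or $d'=1$ on $R'$. In both cases, the $j$th smallest value of $d'$ on $R'$ is at most $j$, since a larger value would give $\omega'(R')\le(j-1)+(1-j)=0$. Now list $x^*$ first, followed by $R'$ in order of nondecreasing $d'$. By Theorem~\ref{thm:frame}, $H$ is extendable, a contradiction.
\end{proof}

If $d(b)\ge3$, then $H$ has at least five edges and $n\ge4$. So (iv) holds whenever $|P|\le2$, and also whenever $|P|=3$ and $n\ge4$.

Let $Q_\alpha$ be a Hamiltonian cycle of $K_U$ containing all edges of $F_\alpha$ inside $U$. Since $bx\in F_\alpha$, some edge of $Q_\alpha\setminus F_\alpha$ meets $b$. We say that $b$ is \emph{blocked} if $ab$ is the only such edge. An edge of $Q_\alpha\setminus F_\alpha$ is \emph{spare} if it avoids $a$, $b$ and $x^*$.

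\begin{lemma}\label{lem:spare}
Suppose that $\alpha\ne\beta$ and $b$ is blocked. Let $\lambda$ be the number of edges of $H\setminus F_\alpha$ not incident with $b$. Then $d(b)\ge2$, and there are at least $\lambda\ge1$ spare edges.
\end{lemma}

\begin{proof}
The edge $ay$ shows that $\lambda\ge1$. As $b$ is blocked, it meets two edges of $F_\alpha$. Put $\mu=d(b)-2\ge0$. Then
\[
|Q_\alpha\setminus F_\alpha|=(2n-1)-(|F_\alpha|-1)=2+\lambda+\mu .
\]
At most two of these edges meet $\{a,b\}$. If $x^*\ne b$, then at most $\mu$ of them meet $x^*$. This is clear when $\mu\ge2$, and when $\mu=1$ the definition of a special leaf gives $bx^*\in F_\alpha$.
\end{proof}

It is convenient to describe an orientation at the same time as the cuts. To \emph{cut the arc $(s,t)$} means to cut $st$, declaring $s$ last and $t$ first. For two edges $g,g'$ of the same cycle, to \emph{cut $g$ against $g'$} means to cut both, declaring the ends of $g$ last and the ends of $g'$ first. Suppose that from a cycle we cut one arc, or two arcs pointing the same way around it, or one edge against another. Then each resulting path has one first and one last vertex. So such cuts produce an oriented frame, provided that no vertex is declared first twice or last twice, $P$ is acyclic, and $|P|\le2n-3$.

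Along a nontrivial path of $P$ with both ends in $T$, more vertices are declared last than first. Hence such a path contains an edge $g$ that was cut against another edge. This makes (iii) easy to check.

\begin{proof}[Proof of Theorem~\ref{thm:none}]
In each of the following cases, we construct an oriented frame that fits $H$ and satisfies (i)--(iv), contrary to Lemma~\ref{lem:good}. Whenever we choose an edge $bc\in Q_\alpha\setminus F_\alpha$, this edge is not in $H$, and so $c\ne x^*$.

\paragraph*{Case 1. Some color $\gamma$ is unused.}
Let $x$ and $y$ be special leaves of two smallest tree components, and start from $H-x-y$.

First suppose that $\alpha=\beta$. If $ab\in Q_\alpha$, cut the arc $(b,a)$. Otherwise, choose $bc,ra\in Q_\alpha\setminus F_\alpha$, so that $c\ne a$ and $r\ne b$. If the arcs $(b,c)$ and $(r,a)$ point the same way, cut both. If they do not, then deleting these two edges leaves a path with ends $a,c$ and a path with ends $r,b$, and we proceed as follows.
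\begin{itemize}
\item If $r\ne x^*$, cut $bc$ against $ra$.
\item If $r=x^*$, then $cr$ is in neither $H$ nor $Q_\alpha$. Cut $bc$ and $ra$, and recolor $cr$ with $\alpha$. Now $Q_\alpha$ is a Hamiltonian path, with first vertex $a$ and last vertex $b$. The class that lost $cr$ is also a Hamiltonian path, and we declare $c$ first and $r$ last. Each of the two edges of $P$ has an end in $A=\{a,c\}$.
\end{itemize}
In all these situations $|P|\le2$ and $a\in A$, and (i)--(iv) hold.

Now suppose that $\alpha\ne\beta$. If there are $bc\in Q_\alpha\setminus F_\alpha$ and $ra\in Q_\beta\setminus F_\beta$ with $c\ne a$ and $r\ne b$, it suffices to cut the arcs $(b,c)$ and $(r,a)$. Otherwise, by the symmetry between $x$ and $y$, we may assume that $b$ is blocked. By Lemma~\ref{lem:spare}, $d(b)\ge2$ and there is a spare edge $pq$. Choose $ra\in Q_\beta\setminus F_\beta$. Then $r\ne b$, since $ab\in Q_\alpha$. Cut $ab$ against $pq$, and cut the arc $(r,a)$. The first vertices are $a,p,q$, the last vertices are $a,b,r$, and $P=\{ba,ar,pq\}$ is acyclic. Properties (i)--(iii) hold. If $n$ were $3$, the components of $H$ would be two edges and a path of length two, and our choice would give $d(b)=1$. So $n\ge4$, and (iv) holds.

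\paragraph*{Case 2. The edge of some single color $\gamma$ meets a leaf.}
Let $y$ be this leaf, so that $F_\gamma=\{ay\}$. Let $x$ be a special leaf in another component, and start from $H-x-y$. If $b$ is not blocked, cut an arc $(b,c)$ with $bc\in Q_\alpha\setminus F_\alpha$ and $c\ne a$. If $b$ is blocked, then $d(b)\ge2$, and we cut $ab$ against a spare edge. In both situations $a\in T$, so the frame fits $H$, and (i)--(iv) hold.

\paragraph*{Case 3. Neither Case 1 nor Case 2 applies.}
There is a single color $\gamma$, and its edge $e=uv$ meets no leaf. Let $x$ and $y$ be special leaves of two tree components not containing $e$, and let $r$ be a leaf of a third tree component. The vertices $a,b,r,u,v$ are distinct, and $x^*\notin\{a,r,u,v\}$. The component of $e$ has at least three edges, so $2n-2\ge d(b)+4$. Hence (iv) holds whenever $|P|\le4$.

If $\alpha=\beta$, start from $H-x-y-e$ with the additional edge $ab$ of color $\alpha$. This is a precoloring, since $a$ and $b$ lie in different components and each has lost an edge of color $\alpha$. Cut the arc $(b,a)$. Cut $e$ as an arc too, pointing the same way as $(b,a)$ if $e\in Q_\alpha$. Then (i)--(iv) hold.

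Let $\alpha\ne\beta$. Start from $H-x-y-e$ with the additional edge $ra$ of color $\beta$, which is again a precoloring. Below, $Q_\alpha$ and $Q_\beta$ denote the cycles before any cuts. If $e\in Q_\beta$, name its ends so that $(u,v)$ and $(r,a)$ point the same way.

We first deal with the edge $bx$. If $b$ is not blocked, cut an arc $(b,c)$ with $bc\in Q_\alpha\setminus F_\alpha$ and $c\ne a$, and put $A_0=\{c\}$. If $b$ is blocked, then Lemma~\ref{lem:spare} gives $d(b)\ge2$ and at least two spare edges, because $\lambda$ counts both $ay$ and $e$. Choose a spare edge $pq$, taking $pq=e$ if $e\in Q_\alpha$, and $pq\ne rv$ otherwise. Cut $ab$ against $pq$, and put $A_0=\{p,q\}$.

Next we deal with $ay$ and $e$.
\begin{itemize}
\item If $e\in Q_\alpha$, cut the arc $(r,a)$. If $e$ has not yet been cut, cut it as an arc pointing the same way as $(b,c)$. The head of this arc is not $c$.
\item If $e\notin Q_\alpha\cup Q_\beta$, cut the arc $(r,a)$, and cut $e$ as an arc whose head is outside $A_0$.
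\item If $e\in Q_\beta$ and $v\notin A_0$, cut the arcs $(r,a)$ and $(u,v)$.
\item If $e\in Q_\beta$ and $v\in A_0$, then $r\notin A_0$. Cut $e$ against $ra$.
\end{itemize}
No vertex is declared first twice or last twice. The graph $P$ is acyclic: $b$ has degree one in $P$, the vertex $a$ has degree one in $P-b$, and $P-a-b$ has at most two edges. Since $|P|\le4$, we have an oriented frame that fits $H$ and satisfies (i) and (iv).

The set $A$ contains $a$, has at most $|A_0|+2$ vertices, and contains an end of $e$. So it has at most $|A_0|+1$ leaves, which gives (ii). Finally, an edge that was cut against another lies on the path of $P$ ending at $b$, except in the last alternative when $b$ is blocked. In that situation, say with $v=p$, the path containing $e$ is $uvq$, and its end $q$ belongs to $A$. So (iii) holds as well.
\end{proof}

Theorems~\ref{thm:one} and~\ref{thm:none} together show that no minimal counterexample exists. This completes the proof of Theorem~\ref{thm:main}.

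\section{Concluding Remarks}
We have shown that, for every $n\ge2$, the smallest non-extendable precoloring of $K_{2n+1}$ has exactly $2n-1$ edges. By adding an isolated vertex and deleting it after the extension, one obtains a version for paths: any $n$ edge-disjoint linear forests in $K_{2n}$ with at most $2n-2$ edges in total extend to a Hamiltonian path decomposition. We do not claim that this last bound is sharp.

The example in the introduction belongs to a larger family. For $2\le k\le2n-1$, let $F_1$ be a path on $2n+1-k$ vertices. Take a spanning star on the remaining $k$ vertices, and color it with the other colors, using each at most twice. This precoloring has $2n-1$ edges. It is not extendable, since a Hamiltonian cycle containing $F_1$ visits the remaining vertices consecutively and so uses an edge of the star. This suggests the following question.

\begin{problem}
Up to renaming vertices and colors, are these the only non-extendable precolorings of $K_{2n+1}$ with $2n-1$ edges, at least when $n$ is large?
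\end{problem}

\end{document}
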